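\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathscr A}
\newcommand{\cE}{\mathscr E}
\newcommand{\cG}{\mathscr G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\GD}{\Gamma_{\rm D}}
\newcommand{\GN}{\Gamma_{\rm N}}
\newcommand{\uD}{u_{\rm D}}
\newcommand{\sY}{\sigma_{\rm Y}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dev}{dev}

\title{A short existence proof for dynamic perfect plasticity\\
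with damage in viscoelastic solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Davoli, Roub\'\i\v cek,
and Stefanelli for a Kelvin--Voigt solid with inertia, perfect plasticity,
and unidirectional damage. Written in terms of rates, the mechanical problem
is a gradient flow, and comparing each time step with the preceding one
bounds all its unknowns. The limit passage uses only weak convergence of the
strains and needs no stress--strain duality theory. It also yields the
plastic flow rule and the energy equality. One hypothesis on the Dirichlet
datum is used in the original proof but missing from the original statement.
We include it, and show by an example that the statement is false without it.

\medskip\noindent
{\bf Keywords:} perfect plasticity, damage, inertia, Kelvin--Voigt rheology,
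minimizing movements, energy equality.

\medskip\noindent
{\bf AMS Subject Classification:} 35Q74, 74C05, 74R05.
\end{abstract}

\section{Introduction}

A solid under load may yield, and it may deteriorate. The two effects are
coupled, since damage lowers both the stiffness and the yield stress.
Without hardening the plastic strain can concentrate on surfaces, so that it
has to be treated as a measure.

For quasistatic perfect plasticity we refer to \cite{DDM}, and for its
coupling with damage to \cite{AMV,Cri,CR}. The dynamic problem without
damage is studied in \cite{AL,BM}. Dynamic damage in viscoelastic bodies is
treated in \cite{LOS,Rou,LRR}, and together with viscoplasticity in
\cite{Ros}. Davoli, Roub\'\i\v cek, and Stefanelli \cite{DRS} brought
perfect plasticity, damage, and inertia together in the system
\begin{subequations}\label{system}
\begin{align}
&\rho\ddot u-\Div\sigma=f,\qquad
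 \sigma=\CC(\alpha)e+\DD(\alpha)\dot e,\qquad Eu=e+\pi,\label{sys-u}\\
&\dev\sigma\in\sY(\alpha)\,\partial|\cdot|(\dot\pi),\label{sys-pi}\\
&\eta\dot\alpha+\partial I_{(-\infty,0]}(\dot\alpha)
 +\tfrac12\CC'(\alpha)e:e\ni
 \phi'(\alpha)+\Div(\kappa|\nabla\alpha|^{p-2}\nabla\alpha).
\end{align}
\end{subequations}
Here $u$ is the displacement, $Eu$ its symmetric gradient, $e$ and $\pi$ are
the elastic and plastic strains, and $\alpha\in[0,1]$ is the damage variable,
equal to $1$ in sound material. The boundary conditions are $u=\uD$ on $\GD$,
$\sigma\nu=0$ on $\GN$, and $\nabla\alpha\cdot\nu=0$ on $\partial\Omega$.

Their main result \cite[Theorem 2.2]{DRS} is the existence of a weak solution
for which $u$, $e$, $\pi$ are Lipschitz in time. Its proof, the only one known
to us, has three demanding parts: the Kohn--Temam duality \cite{KT} between
stresses and plastic strains, a test of the discrete flow rule by second
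differences, and the strong convergence of the elastic strains. We dispense
with all three.

First, we state the mechanical problem as a variational inequality on
admissible triples, in which the stress is never multiplied by a measure.
Second, we minimize over rates, so that the rates of the preceding step are a
competitor. This one comparison gives the higher-order bounds, with no prior
energy estimate and no flow rule at the initial time. Third, we pass to the
limit only in two one-sided inequalities and in the total energy inequality,
all of which are weakly closed. The energy defect of the limit then splits
into a mechanical part and a damage part. Both are nonnegative and their sum
is nonpositive, so both vanish, and this gives the two flow rules.

The ingredients have clear precedents. From \cite{DRS} we keep the staggered
scheme, the use of monotonicity in $\alpha$, and the combination $e+\chi\dot e$,
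where $\chi$ is the relaxation time; for the latter see also \cite{LOS}.
Comparison with the preceding step is the basic estimate for minimizing
movements \cite{AGS} and for time-dependent convex functionals \cite{Ken}, a
theory applied to moving yield thresholds in \cite{FK}. Describing damage by a
one-sided inequality and a total energy inequality is due to Heinemann and
Kraus \cite{HK}; see also \cite{Ros,LRR}. Shifting damage competitors by a
constant, and deducing a lower energy estimate from stability, are devices
from the theory of rate-independent systems \cite{MR}.

All our references to \cite{DRS} concern its arXiv version. The abstract of
the journal version announces energy conservation, and we claim no novelty for
that property.

Section \ref{sec:setting} states the result and Section \ref{sec:formal}
explains the idea. Sections \ref{sec:scheme}--\ref{sec:limit} contain the whole
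proof for $\chi>0$, which is the case proved in \cite{DRS}.
Section \ref{sec:hyp} settles two points raised by the hypotheses printed
there: it covers $\chi=0$, and it shows that the assumption on $\uD$ has to be
corrected.

\section{Setting and main result}\label{sec:setting}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded open set with Lipschitz boundary
and outer normal $\nu$. Let $\GD\subset\partial\Omega$ be relatively open,
$\GN:=\partial\Omega\setminus\GD$, $T>0$, and $p>d$.

\subsection{Function spaces and admissible triples}

We write $\ip{\cdot}{\cdot}$ for the integral over $\Omega$ of a scalar product,
$\|\cdot\|$ for the norm of $L^2=L^2(\Omega)$, and
$\|v\|_\rho^2:=\ip{\rho v}{v}$. Target spaces are omitted; strains and stresses
are symmetric matrices. Let $\cM$ be the space of bounded Radon measures on
$\Omega\cup\GD$ with values in the trace-free symmetric matrices. It is the dual
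of $C_0=C_0(\Omega\cup\GD)$. The dual of $L^1(0,T;C_0)$ is the space
$L^\infty_{\rm w}(0,T;\cM)$ of bounded weakly* measurable maps. The symbol
$W^{1,\infty}(0,T;X)$ stands for the Lipschitz maps into $X$, and time
derivatives and integrals of measures are taken in the weak* sense.

For $w\in H^1$, let $\cA(w)$ be the set of all
$(u,e,\pi)\in(BD\cap L^2)\times L^2\times\cM$ with
\[
Eu=e+\pi\ \text{ in }\Omega,\qquad
\pi=(w-u)\odot\nu\,\mathcal H^{d-1}\ \text{ on }\GD .
\]
We use one fact on functions of bounded deformation \cite{Bab}: every
$z\in BD(\Omega)$ has a trace in $L^1(\partial\Omega)$, and
$\ip{z}{\Div\xi}+\int_\Omega\xi:\mathrm dEz
=\int_{\partial\Omega}\xi:(z\odot\nu)\dd\mathcal H^{d-1}$
for all symmetric $\xi\in C^1(\R^d)$. Consequently, a triple in
$L^2\times L^2\times\cM$ belongs to $\cA(w)$ if and only if
\begin{equation}\label{green}
\ip{u-w}{\Div\xi}+\ip{e-Ew}{\xi}+\int_{\Omega\cup\GD}\xi:\mathrm d\pi=0
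\qquad\forall\,\xi\in C^1_c(\R^d\setminus\GN).
\end{equation}
Thus $\cA(w)=(w,Ew,0)+\cA(0)$, and $\cA(0)$ is a weakly* closed linear space.

\subsection{Energy and dissipation}

The tensors $\CC$ and $\DD$ act as self-adjoint operators on symmetric matrices,
and are ordered as quadratic forms. As in \cite{DRS}, we assume
\begin{subequations}\label{hyp-mat}
\begin{align}
&\CC\in C^1(\R)\text{ is nondecreasing},\quad \CC\ge0,\quad
 \CC(s)=\CC(0)\text{ for }s\le0,\\
&\DD=\DD_0+\chi\CC\text{ with $\DD_0$ positive definite and }\chi\ge0,
 \label{hyp-D}\\
&\phi,\sY\in C^1(\R)\text{ are nondecreasing},\quad\sY>0,\\
&\rho,\eta,\kappa\in L^\infty(\Omega)\text{ have positive essential infima}.
\end{align}
\end{subequations}
The stored energy is $\cE(e,\alpha):=\int_\Omega W(e,\alpha)\dd x+\cG(\alpha)$,
where
\[
W(e,\alpha):=\tfrac12\CC(\alpha)e:e-\phi(\alpha),\qquad
\cG(\alpha):=\int_\Omega\frac\kappa p|\nabla\alpha|^p\dd x .
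\]
We write $W_\alpha$ for $\partial W/\partial\alpha$. Since
$W^{1,p}\subset C(\overline\Omega)$, we may define the plastic dissipation by
\[
\cR(\alpha,q):=\int_{\Omega\cup\GD}\sY(\alpha)\dd|q|,\qquad
D_\cR(\alpha;\pi;0,t):=\sup\sum_j
 \cR\big(\alpha(t_j),\pi(t_j)-\pi(t_{j-1})\big),
\]
the supremum being over all $0\le t_0<\dots<t_n\le t$.

\subsection{The existence theorem}

Put $g:=\dot u_{\rm D}$. On the initial data and the loading we assume
\begin{subequations}\label{hyp-data}
\begin{align}
&(u_0,e_0,\pi_0)\in\cA(\uD(0)),\quad(v_0,\dot e_0,\dot\pi_0)\in\cA(g(0)),\quad
 \alpha_0\in W^{1,p},\quad0\le\alpha_0\le1,\label{hyp-init}\\
&f\in L^2(0,T;L^2),\qquad
 \uD\in W^{2,\infty}(0,T;L^2)\cap H^1(0,T;H^1),\label{hyp-load}\\
&\ddot u_{\rm D}\in L^1(0,T;H^1).\label{hyp-extra}
\end{align}
\end{subequations}
We abbreviate
\[
v:=\dot u,\qquad\sigma:=\CC(\alpha)e+\DD(\alpha)\dot e,\qquad
h:=\eta\dot\alpha+W_\alpha(e,\alpha).
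\]

\begin{definition}[Weak solution, after {\cite[Definition 2.1]{DRS}}]
A weak solution of \eqref{system} consists of
\begin{gather*}
u\in L^\infty(0,T;BD)\cap H^2(0,T;L^2),\qquad e\in H^1(0,T;L^2),\\
\pi\in BV(0,T;\cM),\qquad
\alpha\in H^1(0,T;L^2)\cap C_{\rm w}([0,T];W^{1,p})
\end{gather*}
such that $(u,v,\pi,\alpha)(0)=(u_0,v_0,\pi_0,\alpha_0)$ and the following hold.
\begin{itemize}
\item[(C1)] $(u(t),e(t),\pi(t))\in\cA(\uD(t))$ for all $t\in[0,T]$.
\item[(C2)] $\rho\ddot u-\Div\sigma=f$ in $L^2((0,T)\times\Omega)$.
\item[(C3)] For $t=T$,
\begin{multline}\label{energy}
\tfrac12\|v(t)\|_\rho^2+\cE(e(t),\alpha(t))+D_\cR(\alpha;\pi;0,t)
+\int_0^t\big(\ip{\DD(\alpha)\dot e}{\dot e}+\|\dot\alpha\|_\eta^2\big)\dd s\\
\le\tfrac12\|v_0\|_\rho^2+\cE(e_0,\alpha_0)
+\int_0^t\big(\ip{\rho\dot v}{g}+\ip{\sigma}{Eg}+\ip{f}{v-g}\big)\dd s .
\end{multline}
\item[(C4)] For all $\psi\in W^{1,p}$ with $\psi\le0$,
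\[
\int_0^T\big(\ip{h}{\psi-\dot\alpha}
+\ip{\kappa|\nabla\alpha|^{p-2}\nabla\alpha}{\nabla\psi}\big)\dd t
\ge\cG(\alpha(T))-\cG(\alpha_0).
\]
\end{itemize}
\end{definition}

\begin{theorem}[Existence]\label{thm}
Under \eqref{hyp-mat} and \eqref{hyp-data} there is a weak solution with
\begin{equation}\label{reg}
(u,e,\pi)\in W^{1,\infty}(0,T;BD\times L^2\times\cM).
\end{equation}
It satisfies $0\le\alpha\le1$, $\dot\alpha\le0$, and $\sigma\nu=0$ weakly on
$\GN$, and \eqref{energy} is an equality for every $t$. For a.e.\ $t$ the flow
rule \eqref{sys-pi} holds in the form
\begin{equation}\label{flow}
|\dev\sigma|\le\sY(\alpha)\ \text{ a.e.\ in }\Omega,\qquad
\cR(\alpha,\dot\pi)=-\ip{\Div\sigma}{v-g}-\ip{\sigma}{\dot e-Eg}.
\end{equation}
\end{theorem}

The first sentence is the assertion of \cite[Theorem 2.2]{DRS}. In view of
\eqref{green}, the last expression in \eqref{flow} is the weak form of the
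plastic power $\int\sigma:\mathrm d\dot\pi$.

\begin{remark}[Two corrections]\label{rem:corr}
Condition \eqref{hyp-extra} is not listed in \cite{DRS}. It is needed there in
the proof of Proposition 5.7, whose final estimate contains the discrete
version of $\int\ip{\sigma}{E\ddot u_{\rm D}}\dd t$. Without it the theorem is
false, as Proposition \ref{prop:example} shows. Furthermore, in \cite{DRS} the
inertial term of (C3) is integrated by parts,
\[
\int_0^T\ip{\rho\dot v}{g}\dd t
=\ip{\rho v(T)}{g(T)}-\ip{\rho v_0}{g(0)}-\int_0^T\ip{\rho v}{\dot g}\dd t,
\]
and $\ip{\rho v_0}{g(0)}$ is misprinted with a plus sign. Otherwise (C3) and
(C4) are rearrangements of the original conditions.
\end{remark}

\begin{remark}[Hypotheses not needed]
We do not use the following assumptions of \cite{DRS}: the $C^2$ regularity of
$\partial\Omega$ and of the boundary of $\GD$, the commutation of $\CC$ with
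$\dev$, the conditions $v_0\in H^1$ and $\dot\pi_0\in L^2$, and the flow rule
at $t=0$.
\end{remark}

\section{A formal computation}\label{sec:formal}

For $\chi>0$ and strain rates $(a,q)\in L^2\times\cM$, define
\begin{equation}\label{Phi}
\Phi(\alpha,e;a,q):=1+\tfrac12\ip{\DD_0a}{a}
+\tfrac1{2\chi}\ip{\CC(\alpha)(e+\chi a)}{e+\chi a}+\cR(\alpha,q).
\end{equation}
The rest of this section is motivation only. Take $g=0$ and evaluate $\Phi$
along a smooth solution, with $a=\dot e$ and $q=\dot\pi$. Then
$\partial_a\Phi=\sigma$ and $\partial_q\Phi\ni\dev\sigma$, so the variation of
$(a,q)$ contributes $\ip{\sigma}{E\dot v}=\ip{f-\rho\dot v}{\dot v}$ to
$\dot\Phi$. The variation of $e$ contributes at most $C\Phi$. That of $\alpha$
contributes a nonpositive amount, since $\Phi$ is nondecreasing in $\alpha$.
Hence
\[
\dot\Phi+\|\dot v\|_\rho^2\le C\Phi+\ip{f}{\dot v},
\]
which bounds $\dot e$, $\dot\pi$, and $\dot v$ together. In discrete time no
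differentiation is needed, because this inequality follows from minimality.

\section{Staggered time discretization in terms of rates}\label{sec:scheme}

Let $\tau=T/N$, $\delta y^k:=(y^k-y^{k-1})/\tau$, and $g^k:=g(k\tau)$, and let
$f^k$ be the mean of $f$ over $((k-1)\tau,k\tau)$. We start from
$(v^0,a^0,q^0):=(v_0,\dot e_0,\dot\pi_0)$, $e^0:=e_0$, $\alpha^0:=\alpha_0$, and
write $\CC^k:=\CC(\alpha^k)$, $\DD^k:=\DD(\alpha^k)$. For $k=1,\dots,N$, let
$(v^k,a^k,q^k)$ minimize
\begin{equation}\label{min-mech}
\tfrac1{2\tau}\|v-v^{k-1}\|_\rho^2-\ip{f^k}{v}+\tfrac12\ip{\DD^{k-1}a}{a}
+\ip{\CC^{k-1}e^{k-1}}{a}+\cR(\alpha^{k-1},q)
\end{equation}
over $(v,a,q)\in\cA(g^k)$. Then put $e^k:=e^{k-1}+\tau a^k$, and let $\alpha^k$
minimize
\begin{equation}\label{min-dam}
\tfrac1{2\tau}\|\beta-\alpha^{k-1}\|_\eta^2+\cE(e^k,\beta)
\end{equation}
over $\beta\in W^{1,p}$ with $\beta\le\alpha^{k-1}$. We set
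\[
\sigma^k:=\CC^{k-1}e^{k-1}+\DD^{k-1}a^k,\qquad
h^k:=\eta\,\delta\alpha^k+W_\alpha(e^k,\alpha^k).
\]

\begin{lemma}[Discrete solutions]
The scheme has a solution with $0\le\alpha^k\le\alpha^{k-1}\le1$. For all
$(z,b,r)\in\cA(0)$ and all $\beta\in W^{1,p}$ with $\beta\le\alpha^{k-1}$,
\begin{align}
\ip{\rho\,\delta v^k-f^k}{z}+\ip{\sigma^k}{b}+\cR(\alpha^{k-1},q^k+r)
 &\ge\cR(\alpha^{k-1},q^k),\label{EL-mech}\\
\ip{h^k}{\beta-\alpha^k}+\cG(\beta)&\ge\cG(\alpha^k).\label{EL-dam}
\end{align}
\end{lemma}

\begin{proof}
The functional \eqref{min-mech} is coercive and weakly* lower semicontinuous on
$L^2\times L^2\times\cM$, and $\cA(g^k)$ is nonempty and weakly* closed.
Replacing $\beta$ by $\max\{\beta,0\}$ increases no term of \eqref{min-dam}.
Hence \eqref{min-dam} has a minimizing sequence with values in $[0,1]$. It is
bounded in $W^{1,p}$, and a subsequence converges weakly and uniformly to a
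minimizer. Each functional is the sum of a differentiable term and a convex
term, $\cR$ or $\cG$, and \eqref{EL-mech}--\eqref{EL-dam} are the corresponding
optimality conditions.
\end{proof}

The choices $(z,b,r)=-(v^k-g^k,a^k-Eg^k,q^k)$ and $\beta=\alpha^{k-1}$ give
\begin{gather}
\ip{\rho\,\delta v^k-f^k}{v^k-g^k}+\ip{\sigma^k}{a^k-Eg^k}
 +\cR(\alpha^{k-1},q^k)\le0,\label{test-mech}\\
\tau\|\delta\alpha^k\|_\eta^2+\cG(\alpha^k)-\cG(\alpha^{k-1})
 \le\ip{W_\alpha(e^k,\alpha^k)}{\alpha^{k-1}-\alpha^k}.\label{test-dam}
\end{gather}

\section{A-priori estimates}\label{sec:estimates}

From now on $c$ and $C$ are positive constants depending only on the data, and
$\sum_k$ runs over $k=1,\dots,N$.

\begin{proposition}[Bounds on the rates]\label{prop:rates}
For small $\tau$,
\[
\max_k\big(\|a^k\|+\|q^k\|_\cM\big)+\tau\sum_k\|\delta v^k\|^2\le C .
\]
\end{proposition}

\begin{proof}
Let $\chi>0$; for $\chi=0$ see Subsection \ref{sub:chi}. For $0\le\alpha\le1$,
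the function $\Phi$ in \eqref{Phi} is $1+\cR(\alpha,q)$ plus the square of a
seminorm of $(e,a)$, and this seminorm is at most $C(\|e\|+\|a\|)$. So
$\sqrt\Phi$ is $C$-Lipschitz in $(e,a)$. Since $1+\|a\|\le C\sqrt\Phi$, we get
\begin{equation}\label{lip}
\begin{aligned}
\Phi(\alpha,e+\tau a;a,q)&\le\exp(C\tau)\,\Phi(\alpha,e;a,q),\\
\Phi(\alpha,e;a+\tau b,q)&\le\exp(C\tau\|b\|)\,\Phi(\alpha,e;a,q).
\end{aligned}
\end{equation}
Put $\Phi_k:=\Phi(\alpha^k,e^k;a^k,q^k)$. The last three terms of
\eqref{min-mech} equal $\Phi(\alpha^{k-1},e^{k-1};a,q)$ up to an additive
constant. Comparing the minimizer with
$(v^{k-1}+\tau\delta g^k,\,a^{k-1}+\tau E\delta g^k,\,q^{k-1})\in\cA(g^k)$, we find
\begin{multline*}
\tfrac\tau2\|\delta v^k\|_\rho^2+\Phi(\alpha^{k-1},e^{k-1};a^k,q^k)\\
\le\exp(C\tau\|E\delta g^k\|)\,\Phi_{k-1}+\tfrac\tau2\|\delta g^k\|_\rho^2
+\tau\ip{f^k}{\delta v^k-\delta g^k}.
\end{multline*}
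By \eqref{lip} and $\alpha^k\le\alpha^{k-1}$, the second term on the left is at
least $\exp(-C\tau)\Phi_k$. Young's inequality now gives
\[
\Phi_k+\tfrac\tau4\|\delta v^k\|_\rho^2
\le\exp\big(C\tau(1+\|E\delta g^k\|)\big)
\big(\Phi_{k-1}+C\tau\|f^k\|^2+C\tau\|\delta g^k\|^2\big).
\]
By \eqref{hyp-data}, $\Phi_0\le C$ and
$\tau\sum_k(\|E\delta g^k\|+\|f^k\|^2+\|\delta g^k\|^2)\le C$. Iterating, we
obtain $\max_k\Phi_k+\tau\sum_k\|\delta v^k\|^2\le C$.
\end{proof}

In particular, the function $e^*_\tau:=|e_0|+\tau\sum_k|a^k|$, which dominates
every $|e^k|$, satisfies
\begin{equation}\label{estar}
\|e_\tau^*\|\le C .
\end{equation}

\begin{proposition}[Bounds on the damage]\label{prop:damage}
The bound \eqref{estar} implies that, for some $\gamma\in(0,\frac12)$,
\[
\max_k\|\alpha^k\|_{W^{1,p}}+\tau\sum_k\|\delta\alpha^k\|^2\le C,\qquad
\|\alpha^k-\alpha^j\|_{L^\infty}\le C(|k-j|\tau)^\gamma .
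\]
\end{proposition}

\begin{proof}
At each point the decrements $\alpha^{k-1}-\alpha^k\ge0$ add up to at most $1$.
Therefore
\begin{equation}\label{telescope}
\sum_k\ip{1+|e^k|^2}{\alpha^{k-1}-\alpha^k}\le|\Omega|+\|e_\tau^*\|^2\le C .
\end{equation}
Since $|W_\alpha(e^k,\alpha^k)|\le C(1+|e^k|^2)$, summing \eqref{test-dam} proves
the first claim. Hence $\|\alpha^k-\alpha^j\|^2\le C|k-j|\tau$. The second claim
follows from the Gagliardo--Nirenberg inequality
$\|\beta\|_{L^\infty}\le C\|\beta\|^{2\gamma}\|\beta\|_{W^{1,p}}^{1-2\gamma}$.
\end{proof}

\begin{proposition}[Discrete energy inequality]\label{prop:energy}
As $\tau\to0$,
\begin{multline*}
\tfrac12\|v^N\|_\rho^2+\cE(e^N,\alpha^N)
+\tau\sum_k\big(\cR(\alpha^{k-1},q^k)+\ip{\DD^{k-1}a^k}{a^k}
+\|\delta\alpha^k\|_\eta^2\big)\\
\le\tfrac12\|v_0\|_\rho^2+\cE(e_0,\alpha_0)
+\tau\sum_k\big(\ip{\rho\,\delta v^k}{g^k}+\ip{\sigma^k}{Eg^k}
+\ip{f^k}{v^k-g^k}\big)+o(1).
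\end{multline*}
\end{proposition}

\begin{proof}
We have $\frac12\|v^k\|_\rho^2-\frac12\|v^{k-1}\|_\rho^2
\le\tau\ip{\rho\,\delta v^k}{v^k}$ and
\begin{equation}\label{expand}
\cE(e^k,\alpha^{k-1})-\cE(e^{k-1},\alpha^{k-1})
\le\tau\ip{\CC^{k-1}e^{k-1}}{a^k}+C\tau^2\|a^k\|^2 .
\end{equation}
Let $\omega$ be a modulus of continuity of $\CC'$ and $\phi'$ on $[0,1]$. By
\eqref{test-dam} and the mean value theorem,
\[
\cE(e^k,\alpha^k)-\cE(e^k,\alpha^{k-1})+\tau\|\delta\alpha^k\|_\eta^2
\le\omega(C\tau^\gamma)\ip{1+|e^k|^2}{\alpha^{k-1}-\alpha^k}.
\]
Add these three inequalities to $\tau$ times \eqref{test-mech}, and sum over $k$.
By Proposition \ref{prop:rates} and \eqref{telescope}, the error is at most
$C\tau+C\omega(C\tau^\gamma)$.
\end{proof}

\section{Passage to the limit and proof of Theorem \ref{thm}}\label{sec:limit}

For a sequence $(y^k)$, let $y_\tau$ be its piecewise affine interpolant, and
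let $\overline y_\tau:=y^k$ and $\underline y_\tau:=y^{k-1}$ on
$((k-1)\tau,k\tau]$. Note that $\dot e_\tau=\overline a_\tau$.

\medskip\noindent
{\bf Step 1: compactness and (C1).}
By Propositions \ref{prop:rates} and \ref{prop:damage} and the Arzel\`a--Ascoli
theorem, along a subsequence
\begin{gather*}
v_\tau\rightharpoonup v\text{ in }H^1(0,T;L^2),\quad
e_\tau\overset*\rightharpoonup e\text{ in }W^{1,\infty}(0,T;L^2),\quad
\overline q_\tau\overset*\rightharpoonup q\text{ in }L^\infty_{\rm w}(0,T;\cM),\\
\alpha_\tau\to\alpha\text{ weakly in $H^1(0,T;L^2)$ and uniformly on }
[0,T]\times\overline\Omega .
\end{gather*}
The piecewise constant interpolants of $v^k$ and $e^k$ have the same weak limits
in $L^2(0,T;L^2)$, and those of $\alpha^k$ converge uniformly. Hence
$\overline\sigma_\tau\rightharpoonup\sigma$ in $L^2(0,T;L^2)$. The bound in
$W^{1,p}$ gives $\overline\alpha_\tau(t)\rightharpoonup\alpha(t)$ in $W^{1,p}$
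for every $t>0$, and $\alpha\in C_{\rm w}([0,T];W^{1,p})$. The initial values
and the constraints $0\le\alpha\le1$, $\dot\alpha\le0$ pass to the limit. Also
$\overline f_\tau\to f$ in $L^2(0,T;L^2)$ and $\overline g_\tau\to g$ in
$L^\infty(0,T;H^1)$.

Define $u(t):=u_0+\int_0^tv\dd s$ and $\pi(t):=\pi_0+\int_0^tq\dd s$. Write
\eqref{green} for $(\overline v_\tau,\dot e_\tau,\overline q_\tau)
\in\cA(\overline g_\tau)$, integrate over $(0,t)$, and let $\tau\to0$. Together
with \eqref{hyp-init} this gives (C1), and hence \eqref{reg}. Differentiating in
$t$, for $\xi$ in a countable dense set, we also get
\begin{equation}\label{rates}
(v-g,\dot e-Eg,\dot\pi)\in\cA(0)\qquad\text{for a.e.\ }t .
\end{equation}

\medskip\noindent
{\bf Step 2: two one-sided inequalities and (C2).}
We claim that for a.e.\ $t$
\begin{align}
\ip{\rho\dot v-f}{z}+\ip{\sigma}{b}+\cR(\alpha,r)&\ge0
 &&\forall\,(z,b,r)\in\cA(0),\label{stab-mech}\\
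\ip{h}{\psi}+\cG(\alpha+\psi)-\cG(\alpha)&\ge0
 &&\forall\,\psi\in W^{1,p},\ \psi\le0.\label{stab-dam}
\end{align}
By \eqref{EL-mech} and the triangle inequality,
$\ip{\rho\dot v_\tau-\overline f_\tau}{z}+\ip{\overline\sigma_\tau}{b}
+\cR(\underline\alpha_\tau,r)\ge0$. Integrate over an arbitrary interval $I$ and
let $\tau\to0$. This proves \eqref{stab-mech} at all Lebesgue points of
$(\dot v,f,\sigma)$.

Now fix $\psi\le0$ and put
$\varepsilon_\tau:=\sup|\underline\alpha_\tau-\alpha|$, which tends to $0$. The
function $\beta=\alpha(t)+\psi-\varepsilon_\tau$ is admissible in
\eqref{EL-dam}. Since $\beta-\overline\alpha_\tau\to\psi$ uniformly and
$\overline h_\tau$ is bounded in $L^1((0,T)\times\Omega)$,
\[
\int_I\cG(\overline\alpha_\tau)\dd t\le
\int_I\big(\ip{\eta\dot\alpha_\tau+W_\alpha(\overline e_\tau,\alpha)}{\psi}
+\cG(\alpha+\psi)\big)\dd t+o(1).
\]
Here we have also replaced $\overline\alpha_\tau$ by its uniform limit inside
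$W_\alpha$. As $\CC'\ge0$ and $\psi\le0$, the integral on the right is a
continuous \emph{concave} function of $(\dot\alpha_\tau,\overline e_\tau)$ in
$L^2$. It is therefore weakly upper semicontinuous, while the left-hand side is
weakly lower semicontinuous. So \eqref{stab-dam} holds after integration over
any $I$. Letting $\psi$ range over a countable dense set proves the claim.

In \eqref{stab-mech} take $\pm(z,Ez,0)$, with $z\in H^1$ vanishing on $\GD$.
This gives $\ip{\rho\dot v-f}{z}+\ip{\sigma}{Ez}=0$, which is (C2) together with
the Neumann condition. Taking $(0,-r,r)$ with trace-free $r\in L^2$ gives
$|\dev\sigma|\le\sY(\alpha)$.

\medskip\noindent
{\bf Step 3: the energy inequality (C3).}
The integral $\int_0^t\cR(\alpha,q)\dd s$ is the supremum of
$\int_0^t\!\int\sY(\alpha)\xi:\mathrm dq\dd s$ over $\xi\in L^1(0,t;C_0)$ with
$|\xi|\le1$. Hence it is sequentially lower semicontinuous under uniform
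convergence of $\alpha$ and weak* convergence of $q$. Moreover,
\begin{equation}\label{diss}
D_\cR(\alpha;\pi;0,t)=\int_0^t\cR(\alpha,\dot\pi)\dd s .
\end{equation}
Indeed, ``$\le$'' holds because $\sY(\alpha(t_j))\le\sY(\alpha(s))$ for
$s\le t_j$. For ``$\ge$'', apply the semicontinuity to the step functions equal
to $\alpha(t_j)$ and to the mean of $\dot\pi$ on each interval $(t_{j-1},t_j]$
of finer and finer uniform partitions.

Let $\tau\to0$ in Proposition \ref{prop:energy}. Each term on the left is lower
semicontinuous under the convergences of Step 1. Each term of the sum on the
right pairs a weakly convergent factor with a strongly convergent one. This
proves (C3).

\medskip\noindent
{\bf Step 4: splitting the energy defect.}
For a.e.\ $x$, the functions $e(\cdot,x)$ and $\alpha(\cdot,x)$ belong to
$H^1(0,T)$, with
\[
|e|\le e^*:=|e_0|+\int_0^T|\dot e|\dd t,\qquad\int_0^T|\dot\alpha|\dd t\le1 .
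\]
Since $e^*\in L^2$, the product $h\dot\alpha$ is integrable on
$(0,T)\times\Omega$, and the chain rule for $W(e,\alpha)$, valid for a.e.\ $x$,
can be integrated over $\Omega$. Using also \eqref{diss}, we see that the
left-hand side of \eqref{energy} minus its right-hand side equals
\begin{equation}\label{defect}
\int_0^tA\dd s+B(0,t),
\end{equation}
where
\begin{align*}
A&:=\ip{\rho\dot v-f}{v-g}+\ip{\sigma}{\dot e-Eg}+\cR(\alpha,\dot\pi),\\
B(t_1,t_2)&:=\int_{t_1}^{t_2}\ip{h}{\dot\alpha}\dd t
+\cG(\alpha(t_2))-\cG(\alpha(t_1)).
\end{align*}
By \eqref{rates} and \eqref{stab-mech}, $A\ge0$ a.e.

We show that $B(t_1,t_2)\ge0$ whenever $0\le t_1<t_2\le T$. For
$0<\lambda<t_2-t_1$, use
$\psi_\lambda(t):=\alpha(\min\{t+\lambda,t_2\})-\alpha(t)\le0$ in
\eqref{stab-dam} and integrate over $(t_1,t_2)$. The terms with $\cG$
telescope, so that
\begin{equation}\label{quotient}
\int_{t_1}^{t_2}\ip{h}{\psi_\lambda/\lambda}\dd t+\cG(\alpha(t_2))
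\ge\frac1\lambda\int_{t_1}^{t_1+\lambda}\cG(\alpha)\dd t .
\end{equation}
For a.e.\ $x$, the quotient $\psi_\lambda/\lambda$ is a moving average of
$\dot\alpha\,1_{(t_1,t_2)}$. It tends to $\dot\alpha$ in $L^2(t_1,t_2)$ as
$\lambda\to0$, and its $L^1$ and $L^2$ norms in time do not exceed those of
$\dot\alpha$. Thus
$\int_{t_1}^{t_2}h\psi_\lambda/\lambda\dd t\to\int_{t_1}^{t_2}h\dot\alpha\dd t$
a.e.\ in $\Omega$, with the integrable majorant
$C(1+|e^*|^2+\int_0^T\dot\alpha^2\dd t)$. By the weak continuity of $\alpha$,
the right-hand side of \eqref{quotient} has lower limit at least
$\cG(\alpha(t_1))$. Hence $B(t_1,t_2)\ge0$.

\medskip\noindent
{\bf Step 5: conclusion.}
By (C3), $\int_0^TA\dd s+B(0,t)+B(t,T)\le0$ for every $t$. All three terms are
nonnegative, so $A=0$ a.e.\ and $B(0,t)=0$ for all $t$. By \eqref{defect}, the
energy equality holds at all times. By (C2), the identity $A=0$ is the equality
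in \eqref{flow}. Finally, replace $\psi$ by $\lambda\psi$ in \eqref{stab-dam},
divide by $\lambda$, and let $\lambda\downarrow0$ to get
\[
\ip{h}{\psi}+\ip{\kappa|\nabla\alpha|^{p-2}\nabla\alpha}{\nabla\psi}\ge0
\qquad\text{for a.e.\ }t .
\]
Integrating over $(0,T)$ and subtracting $B(0,T)=0$ gives (C4). \qed

\section{Two complements on the hypotheses}\label{sec:hyp}

\subsection{Vanishing relaxation time}\label{sub:chi}

The displayed hypotheses of \cite{DRS} allow $\chi\ge0$, although the sentence
after them requires $\chi>0$ and the proof divides by $\chi$. We have used
$\chi>0$ only for Proposition \ref{prop:rates}. The following proof of that
proposition covers $\chi=0$. It needs only that $\DD$ be continuous,
nondecreasing, and positive definite, so Theorem \ref{thm} holds with this
condition in place of \eqref{hyp-D}. The doubling in Step 2 is the usual one
for Young integrals \cite{You}.

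\begin{proof}[Proof of Proposition \ref{prop:rates} for such $\DD$]
Extend all sequences by $y^k:=y^0$ for $k<0$. Put $w^k:=v^k-g^k$,
$S^k:=\CC^{k-1}e^{k-1}$, and $\Delta_my^k:=y^k-y^{k-m}$.

\smallskip\noindent{\bf Step 1.}
Let $Z_k:=1+\phi(1)|\Omega|+\frac12\|w^k\|_\rho^2+\cE(e^k,\alpha^k)$, so that
$1+\|w^k\|^2+\|S^{k+1}\|^2\le CZ_k$. Minimality in \eqref{min-dam} gives
$\cE(e^k,\alpha^k)\le\cE(e^k,\alpha^{k-1})$. With \eqref{test-mech} and
\eqref{expand}, we obtain for small $\tau$
\[
Z_k-Z_{k-1}+c\tau\|a^k\|^2
\le C\tau\big(Z_k+Z_{k-1}+\|f^k\|^2+\|\delta g^k\|^2\big).
\]
By Gronwall's lemma, $\max_k\|S^k\|+\tau\sum_k\|a^k\|^2\le C$. So \eqref{estar}
holds and Proposition \ref{prop:damage} applies. Pointwise we have
$|\Delta_mS^{k+1}|\le C(e_\tau^*|\Delta_m\alpha^k|+|\Delta_me^k|)$ and
$\sum_k|\Delta_m\alpha^k|\le m$. Also $\|\Delta_me^k\|^2\le Cm\tau$ and
$\sum_k\|\Delta_me^k\|^2\le Cm^2\tau$. Hence, for $1\le m\le N$,
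\begin{equation}\label{S}
\max_k\|\Delta_mS^k\|+\frac1m\sum_k\|\Delta_mS^k\|^2\le C(m\tau)^\gamma .
\end{equation}

\smallskip\noindent{\bf Step 2.}
Define $K\ge1$ and, for $1\le n\le N$, the sums $X_m^n$ by
\begin{gather*}
K^2:=1+\max_k\big(\|a^k\|^2+\|q^k\|_\cM\big)+\tau\sum_k\|\delta w^k\|^2
+\max_{1\le m\le N}\frac1m\sum_k\|\Delta_ma^k\|^2,\\
X_m^n:=\frac1m\sum_{k=1}^n\ip{\Delta_mS^k}{a^{k-m}} .
\end{gather*}
Since $\Delta_{2m}S^k=\Delta_mS^k+\Delta_mS^{k-m}$, a shift of the index gives
\[
2m(X_m^n-X_{2m}^n)=\sum_{k=1}^n\ip{\Delta_mS^k}{\Delta_ma^{k-m}}
+\sum_{k=n-m+1}^n\ip{\Delta_mS^k}{a^{k-m}} .
\]
By \eqref{S}, $|X_m^n-X_{2m}^n|\le C(m\tau)^{\gamma/2}K$ for $m\le N$. For $m>N$
the bound on $S^k$ gives $|X_m^n|\le CK$. Doubling $m$ until it exceeds $N$ and
summing a geometric series, we get $|X_m^n|\le CK$ for all $m$ and $n$.

\smallskip\noindent{\bf Step 3.}
Let $P_k:=\frac12\ip{\DD^{k-1}a^k}{a^k}+\ip{S^k}{a^k}+\cR(\alpha^{k-1},q^k)$, so
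that $P_k\ge c(\|a^k\|^2+\|q^k\|_\cM)-C$. Test \eqref{EL-mech} with
$-\Delta_m(w^k,a^k-Eg^k,q^k)$. Since $\DD$ and $\sY$ are nondecreasing,
\begin{multline*}
P_k-P_{k-m}+c\|\Delta_ma^k\|^2+\ip{\rho\,\delta w^k}{\Delta_mw^k}\\
\le\ip{\Delta_mS^k}{a^{k-m}}+\ip{f^k-\rho\,\delta g^k}{\Delta_mw^k}
+\ip{\sigma^k}{E\Delta_mg^k}.
\end{multline*}
Sum over $k=1,\dots,n$ and divide by $m$. We have $\|\sigma^k\|\le CK$,
$\sum_k\|E\Delta_mg^k\|\le Cm$, and
$\sum_k\|\Delta_mw^k\|^2\le m^2\tau^2\sum_k\|\delta w^k\|^2$. With Step 2 this
yields
\[
\frac1m\sum_{k=n-m+1}^nP_k+\frac cm\sum_{k=1}^n\|\Delta_ma^k\|^2
+\frac1m\sum_{k=1}^n\ip{\rho\,\delta w^k}{\Delta_mw^k}\le CK .
\]
The case $m=1$ shows that
$\max_k(\|a^k\|^2+\|q^k\|_\cM)+\tau\sum_k\|\delta w^k\|^2\le CK$. For general
$m$, the third term is then at most $CK$ in absolute value and the first is at
least $-C$, so the second is at most $CK$. Altogether $K^2\le CK$, that is,
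$K\le C$.
\end{proof}

\subsection{The Dirichlet datum}

\begin{proposition}[A counterexample]\label{prop:example}
There are data satisfying all the hypotheses printed in
\cite[Theorem 2.2]{DRS} for which no weak solution satisfies \eqref{reg}. This
holds with either sign of the term $\ip{\rho v_0}{g(0)}$ discussed in
Remark \ref{rem:corr}.
\end{proposition}

\begin{proof}
We construct a purely viscous motion whose acceleration is not in $L^2$, and
then apply a relative energy argument.

\smallskip\noindent{\bf Step 1: the data.}
Let $\Omega\subset\{x_1>0\}\subset\R^2$ be a smooth bounded convex domain
containing $(0,1)^2$, and let $\GN$ be a single point. Let $T$ be the least
period of $\cos2t$. Take $\rho=\eta=\kappa=\chi=\alpha_0=1$, $\DD_0={\rm Id}$,
and $\sY=5$, and let $\CC$, $\phi$, $f$, $u_0$, $\pi_0$, $\dot\pi_0$ vanish. For
$n\ge1$ put $\lambda_n:=2^n$ and
\[
V_n(t,x):=\lambda_n^{-3/2}\exp(-\lambda_nx_1)
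\cos(2\lambda_n^2t-\lambda_nx_1)\,(1,0).
\]
Then $\dot V_n=\Div EV_n$, and in $\Omega$
\[
|V_n|\le\lambda_n^{-3/2},\qquad|\nabla V_n|\le2\lambda_n^{-1/2},\qquad
|\dot V_n|\le2\lambda_n^{1/2}.
\]
So $V^m:=\sum_{n\le m}V_n$ converges in $C([0,T];C^1(\overline\Omega))$ to some
$V$, and $|EV^m|\le5$. The $V_n$ are distinct Fourier modes in time of the
$T$-periodic function $V$, and
$\int_0^T\|\dot V_n\|^2\dd t\ge T(1-\exp(-2\lambda_n))\ge1$. Therefore
\begin{equation}\label{notL2}
\dot V\notin L^2((0,T)\times\Omega).
\end{equation}

Let $\theta_n:=\max\{1-\lambda_n^2\operatorname{dist}(\cdot,\partial\Omega),0\}$.
Its support in $\Omega$ has measure at most $C\lambda_n^{-2}$, so
$\|\theta_n\dot V_n\|+\|\theta_nV_n\|_{H^1}\le C\lambda_n^{-1/2}$ at all times.
Set
\[
v_0:=V(0),\qquad g:=g_0+\sum_{n\ge1}\theta_nV_n,\qquad\uD(t):=\int_0^tg\dd s,
\]
where the fixed function $g_0\in H_0^1$ is chosen so that $\ip{v_0}{g(0)}=0$.
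The sign in Remark \ref{rem:corr} is then immaterial. Moreover,
\eqref{hyp-load} holds and $V-g\in C([0,T];H^1_0)$. Since $v_0\in H^1$,
$\dot\pi_0=0$, and $|\dev Ev_0|\le\sY$, the conditions of \cite{DRS} on the
initial rates hold as well.

\smallskip\noindent{\bf Step 2: nonexistence.}
Suppose that a weak solution satisfies \eqref{reg}. Then $\sigma=\dot e$, and
differentiating (C1) gives $(v-V,\sigma-EV,\dot\pi)\in\cA(0)$ for a.e.\ $t$. In
(C3) we drop the nonnegative damage terms, and we replace $g$ by $V$, as (C2)
permits. This leaves
\[
\int_0^T\big(\ip{\dot v}{v-V}+\ip{\sigma}{\sigma-EV}\big)\dd t
+D_\cR(\alpha;\pi;0,T)\le0 .
\]
As $\mathcal H^1(\GN)=0$, Green's formula gives \eqref{green} for all symmetric
$\xi\in C^1(\R^2)$. Take $\xi=EV^m$ and use $|EV^m|\le\sY$:
\[
-\int_0^T\big(\ip{\dot V^m}{v-V}+\ip{EV^m}{\sigma-EV}\big)\dd t
=\int_0^T\!\!\int_{\Omega\cup\GD}EV^m:\mathrm d\dot\pi\dd t
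\le D_\cR(\alpha;\pi;0,T).
\]
Add the two inequalities. By orthogonality
$\int_0^T\ip{\dot V^m}{V^m-V}\dd t=0$, so we obtain
\[
\Big[\tfrac12\|v-V^m\|^2\Big]_0^T
+\int_0^T\big(\ip{\dot v}{V^m-V}+\ip{\sigma-EV^m}{\sigma-EV}\big)\dd t\le0 .
\]
Letting $m\to\infty$ and using $v(0)=V(0)$, we find $\sigma=EV$. Hence
$\dot V=\Div EV=\dot v$ in the sense of distributions. Since
$\dot v\in L^2((0,T)\times\Omega)$, this contradicts \eqref{notL2}.
\end{proof}

\end{document}
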